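\documentclass[aps,10pt,notitlepage,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\def\nn{\nonumber}
\def\MSb{\overline{\rm MS}}

\begin{document}

\title{The magnetic scale in heavy quark diffusion: factorization, logarithms and the first non-perturbative term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chromomagnetic scale $g^2T$ lies outside the reach of thermal perturbation theory, and its effect on heavy quark diffusion has been estimated with model propagators such as that of Gribov and Zwanziger. In this work, we derive this effect from weakly coupled QCD for a heavy quark of any fixed velocity $0<v<1$. It enters the transverse diffusion coefficient $\kappa_T$ at order $g^6$ and is absent from the longitudinal one at that order. It factorizes into the Laplace transform of a field strength correlator of three-dimensional Yang-Mills theory, taken at the color relaxation rate of the quark, which we compute beyond its logarithm. This gives all infrared logarithms at order $g^6$, starting with $-\frac13\alpha_s^3C_FN_c^2T^3\,v\ln^3(1/g)$. Non-perturbative input is first needed at order $g^6/\ln(1/g)$, and it is the constant already measured on the lattice for the QCD pressure. We obtain the corresponding terms in the spatial diffusion coefficient and evaluate the Gribov-Zwanziger model of the correlator in closed form. The short-distance terms of order $g^5$ and $g^6$, which do not involve the magnetic scale, are not computed.
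\end{abstract}

\maketitle

\section{Introduction}

A quark of mass $M\gg T$ exchanges only a small fraction of its momentum in each collision with a plasma of temperature $T$. Its motion is therefore diffusive~\cite{Svetitsky,MT}, and is characterized by the rates $\kappa_T(v)$ and $\kappa_L(v)$ at which the variance of a transverse or longitudinal momentum component grows. At rest the two rates have a common value $\kappa$, and the spatial diffusion coefficient tends to $D_s=2T^2/\kappa$ for infinite mass. The leading order (LO) coefficients, of order $g^4$, are known at all velocities~\cite{BT,MT}, and the full LO distribution of momentum transfers has recently been studied~\cite{DS}. The next-to-leading order (NLO) correction to $\kappa$ is of order $g^5$ and is large~\cite{CHM}. Lattice calculations now include dynamical quarks and the first mass correction~\cite{Lattice}. The poor convergence of the series makes it natural to ask what is contributed by the unscreened magnetic fields of momentum $g^2T$, for which the loop expansion fails~\cite{Linde}.

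Madni, Mukherjee, Bandyopadhyay and Haque~\cite{Madni} approached this question with the Gribov-Zwanziger (GZ) prescription~\cite{GZ}. They used the Gribov propagator in place of the Debye screened one in the LO scattering amplitude, and found values of $D_s$ compatible with quenched lattice data. The approach was then extended to moving quarks~\cite{Sumit}. In these estimates the Gribov parameter $\gamma_G\sim g^2T$ appears already at order $g^4$. Caron-Huot and Moore had instead conjectured that magnetic physics enters at relative order $g^2$ for a fast particle, and later for a quark at rest~\cite{CHM}. For the chromomagnetic coefficient $\kappa_B$, which is part of the first mass correction, Ref.~\cite{BL} found a logarithmic sensitivity to $g^2T$. Liu and Huang~\cite{LH} showed that color randomization (see also Ref.~\cite{Zakharov}) removes it, and bounded the direct contribution of the magnetic modes by $O(g^6)$. For a lightlike parton, the soft part of the jet quenching parameter is a Euclidean quantity~\cite{CH}. Its magnetic part has been related to the three-dimensional static potential~\cite{Laine,Benzke}, and its representation by a field strength correlator is discussed in Ref.~\cite{GMSS}. To our knowledge, the contribution of the magnetic scale to heavy quark diffusion has not been calculated in QCD.

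In the present work we calculate it for a quark moving at any fixed velocity $0<v<1$, which covers a thermal quark of any large but fixed $M/T$. The main result is Eqs.~\eqref{main} and \eqref{Phi}. It holds at weak coupling and rests on the same kind of effective theory power counting as dimensional reduction. We take two results on three-dimensional Yang-Mills theory from the literature. One is the Laplace transformed field strength correlator, which Pineda and Stahlhofen~\cite{PS} computed and resummed in their study of the static potential. The other is the gluon condensate~\cite{Hietanen,DiRenzo}. The new elements are the reduction of the real-time problem at $v<1$ to these quantities, the associated matching, and the resulting terms in $\kappa_T$ and $D_s$.

Section~\ref{formalism} derives the factorization formula. It contains one parameter, the color relaxation rate, which is fixed in section~\ref{rate}. In section~\ref{results} we evaluate $\kappa_T$ and $D_s$ and compare with the GZ prescription. Section~\ref{summary} collects the results and their limitations.

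\section{Formalism}\label{formalism}

Consider a quark on the trajectory $\bm x=\bm vt$, with $\bm v$ along the $z$ axis. The diffusion coefficients are time integrals of the correlator of the Lorentz force $\bm F=g(\bm E+\bm v\times\bm B)$~\cite{CST},
\begin{align}
\kappa_T&=\int dt\,\mathcal G_{xx}(t)\,,\qquad \kappa_L=\int dt\,\mathcal G_{zz}(t)\,,\nn\\
\mathcal G_{ij}(t)&=\frac1{N_c}{\rm Re}\,\big\langle{\rm Tr}\,U_{-\infty,t}F_i(t)U_{t,0}F_j(0)U_{0,-\infty}\big\rangle_c\,.
\end{align}
Here $U$ is the fundamental Wilson line along the trajectory and the subscript $c$ denotes the connected part. Gauge fields of frequency and momentum much below $T$ are classical, up to corrections of relative order $g$. For them the outer Wilson lines cancel and an adjoint line $U_A$ remains~\cite{CHM},
\begin{equation}
\mathcal G_{ij}(t)=\frac{C_F}{d_A}\big\langle F_i^a(t)\,U_A^{ab}(t,0)\,F_j^b(0)\big\rangle\,,\label{adj}
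\end{equation}
where $d_A=N_c^2-1$. We denote the electric and magnetic scales by
\begin{equation}
m_D^2=g^2T^2\Big(\frac{N_c}3+\frac{N_f}6\Big)\,,\qquad a=\alpha_sN_cT\,,
\end{equation}
and let $g\to0$ at fixed $v$, so that $T\gg m_D\gg a$. Powers of $\ln g$ are omitted in error estimates.

The soft fields are described by the hard thermal loop (HTL) theory~\cite{BI}. In Coulomb gauge, the symmetrized correlators of $A_0$ and of the transverse field are
\begin{align}
G_L&=-\frac{2T}{\omega}\,{\rm Im}\,\frac1{k^2+\Pi_L(u)}\,,\nn\\
G_T&=\frac{2T}{\omega}\,{\rm Im}\,\frac1{k^2(1-u^2)+\Pi_T(u)}\,,\label{prop}
\end{align}
with $u=\omega/k$. For $|u|<1$,
\begin{align}
\Pi_L&=m_D^2\Big[1-\frac u2\ln\frac{1+u}{1-u}+\frac{i\pi u}2\Big]\,,\nn\\
\Pi_T&=\tfrac12\big[m_D^2-(1-u^2)\Pi_L\big]\,.\label{Pi}
\end{align}
Separations $|t|\lesssim1/m_D$ in Eq.~\eqref{adj} have an ordinary loop expansion in $a/m_D$. The magnetic scale enters through separations $t\sim1/a$. Three kinds of colored excitation live that long, and we examine them in turn.

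(i) \emph{Magnetic fields with $k\ll m_D$.} For $|\omega|\ll k$, Eq.~\eqref{prop} gives the spectrum of each polarization of $\bm B$,
\begin{equation}
k^2G_T=\frac{2T\,\Gamma_k}{\omega^2+\Gamma_k^2}\,,\qquad\Gamma_k=\frac{4k^3}{\pi m_D^2}\,.\label{peak}
\end{equation}
This peak carries the full equipartition weight $T$. Two points separated by $z=v|t|$ are correlated through modes with $k\sim1/z$, for which
\begin{equation}
\Gamma_k|t|\sim\frac1{m_D^2vz^2}\,.\label{frozen}
\end{equation}
At $z\sim1/a$ this is $O(g^2)$. Collisions and self-interactions change $\Gamma_k$ at $k\sim a$ only by a logarithm~\cite{Bodeker,AY}. The quark thus crosses a frozen field, distributed with the weight $\exp(-\int d^3x\,B^2/2T)$. This is three-dimensional Yang-Mills theory with coupling $g^2T$, and the amplitude of the field is $B\sim(Tk^3)^{1/2}$.

(ii) \emph{Color fluctuations of the hard partons.} These are described by the adjoint field $W(\bm x,\hat{\bm p})$ of kinetic theory, whose energy density is $\frac12m_D^2W^2$ averaged over $\hat{\bm p}$~\cite{BI}. Their amplitude is therefore $W\sim B/m_D$. They are accompanied by $A_0\sim W$ and by a slow electric field $E\sim kW$. Indeed, for $|\omega|\lesssim k\ll m_D$ the electric spectra $k^2G_L$ and $\omega^2G_T$ are at most of order $Tk/m_D^2$.

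(iii) \emph{Plasmons.} A plasmon acts on the quark with frequency $\omega_k-\bm k\cdot\bm v$, which is at least of order $m_D$ because $\omega_k>k$ and $v<1$. A single plasmon therefore contributes only a rapidly oscillating tail, whose time integral belongs to the short-distance expansion. Two plasmons with group velocity close to $\bm v$ can give a tail that does not oscillate. Wave packet spreading reduces each propagator to $Tm_D(m_Dt)^{-3/2}$. With the bilinear term $g^2AA$ of the force at both ends, this tail is of order $(a/m_D)\,g^2T/t^3$. It is smaller by $a/m_D$ than the tail $g^2T/t^3$ produced by the fields (i).

We now integrate out momenta of order $m_D$ and above. The line and the force are then expanded in local, gauge covariant operators made of the fields (i) and (ii). Each soft loop supplies a factor $a/m_D$, and the remaining dimensions are supplied by $m_D$. The sizes of the operators at $k\sim a$, where $gB\sim k^2$, are as follows.

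In the exponent of $U_A$, the coupling to $\bm v\cdot\bm A$ is fixed by gauge invariance. The operator with no field is generated at one loop, with a coefficient of order $a$. It is a damping rate, which we write as $v\lambda$, and it must be kept to all orders because $at\sim1$. Its higher corrections are of relative order $a/m_D$. The next operators are $gW$ and $(a/m_D^2)\,gB$, which are smaller than $k$ by factors $g$ and $g^2$. A soft exchange between the line and a long wavelength gluon is covered by this list, so it cannot compensate the damping.

In the force, an operator that turns the singlet line into an adjoint one must contain an adjoint field. The leading one is $g\,\bm v\times\bm B$, with coefficient $1+O(a/m_D)$. The operators $gE$ and $a\,gW$ are smaller by a factor $g$, as is any operator with an additional derivative. Color singlet operators are at least quadratic in $B$ and $W$, and are suppressed by at least $g^2$. The longitudinal force has no term proportional to $B_z$, by parity.

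Finally, two force insertions within $1/m_D$ of each other merge into a contact term. Its field independent part is perturbative, and its first field dependent part is of relative order $g^2B^2/m_D^4\sim g^4$.

Only $\lambda$, the frozen field and the contact term survive this counting. For $z\gg1/m_D$ we obtain $\mathcal G_{xx}=v^2e^{-\lambda z}\,\mathcal C(z)$, where
\begin{equation}
\mathcal C(z)=\frac{g^2C_F}{d_A}\big\langle B_y^a(z)\,U_A^{ab}(z,0)\,B_y^b(0)\big\rangle_{\rm 3d}\label{C}
\end{equation}
contains a straight spatial Wilson line and does not depend on $v$. Integrating over both signs of $t$ gives the factorization formula
\begin{align}
\kappa_T&=\kappa_T^{(0)}(\mu)+2v\int_0^\infty\!dz\,e^{-\lambda(\mu)z}\,\mathcal C(z;\mu)+O(g^7)\,,\nn\\
\kappa_L&=\kappa_L^{(0)}+O(g^7)\,.\label{fact}
\end{align}
We use dimensional regularization with the $\MSb$ scale $\mu$. The contact terms $\kappa^{(0)}_{T,L}$ are the results of HTL resummed perturbation theory through order $g^6$, with infrared poles subtracted. The integral involves only the scales $a$ and $\lambda\sim a$, so it is of order $g^2Ta^2\sim g^6T^3$. Its power divergences at small $z$ vanish in this scheme. They correspond to the LO and NLO terms, which are contained in $\kappa_T^{(0)}$.

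\section{Fixing the color relaxation rate}\label{rate}

The rate $v\lambda$ is the soft part of the one-loop self-energy of the adjoint line. Expanding $U_A$ to second order in $A_0-\bm v\cdot\bm A$ and taking the term linear in $t$, we have
\begin{equation}
v\lambda=\frac{g^2N_c}2\int\!\frac{d^3k}{(2\pi)^3}\Big[G_L+(v^2-u^2)\,G_T\Big]_{\omega=\bm k\cdot\bm v}\,.\label{self}
\end{equation}
This is the damping rate of a moving charge, whose infrared logarithm is well known~\cite{Pisarski}. We need the accompanying constant in the scheme of Eq.~\eqref{fact}.

For $k\to0$ the peak \eqref{peak} sets $k_z=0$, and the integral for $\lambda$ reduces to $\frac12g^2N_cT\int d^2k_\perp/[(2\pi)^2k_\perp^2]$. In $2-2\epsilon$ dimensions, the region $k_\perp>\mu$ of this integral is a pure $\MSb$ pole with no finite part. Minimal subtraction is therefore equivalent to the cutoff $k>\mu$, with powers of $\mu/m_D$ dropped.

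At fixed $u$ the self-energies do not depend on $k$, so the radial integral is elementary and returns their phases. For $0<u<1$ define
\begin{equation}
\theta_L=\arg\Pi_L\,,\qquad\theta_T=-\arg\Pi_T\,,
\end{equation}
both of which lie between $0$ and $\pi$. Then
\begin{equation}
\lambda=\frac a{\pi v^2}\int_0^v\frac{du}u\Big[\theta_L+\frac{v^2-u^2}{1-u^2}\,\theta_T^{(\mu)}\Big]\,,
\end{equation}
where $\theta_T^{(\mu)}=-\arg[\mu^2(1-u^2)+\Pi_T]$. The cutoff matters only for $u\sim u_0=4\mu^2/(\pi m_D^2)$, where $\theta_T^{(\mu)}=\arctan(u/u_0)$. For $u_1\gg u_0$ one has $\int_0^{u_1}(du/u)\arctan(u/u_0)=\frac\pi2\ln(u_1/u_0)$, and hence
\begin{equation}
\lambda(\mu)=a\Big[\ln\frac{m_D}\mu+c(v)\Big]\,,\label{lambda}
\end{equation}
with
\begin{align}
c(v)&=\frac12\ln\frac{\pi v}4\nn\\
&+\frac1\pi\int_0^v\frac{du}u\Big[\frac{\theta_L}{v^2}+\frac{(v^2-u^2)\,\theta_T}{v^2(1-u^2)}-\frac\pi2\Big]\,.\label{cv}
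\end{align}

Both ends of the velocity range provide a check. At small $u$ we have $\theta_L=\pi u/2+O(u^3)$ and $\theta_T=\pi/2+O(u)$, so that
\begin{equation}
c(v)=\frac1{2v}+\frac12\ln\frac{\pi v}4-\frac14+O(v)\,.\label{csmall}
\end{equation}
Thus $v\lambda\to g^2N_cT/(8\pi)$, the known rate for a static adjoint charge~\cite{Pisarski,LH}. Inserting $z\sim1/\lambda\sim v/a$ in Eq.~\eqref{frozen} also shows that the factorization requires $v\gg(a/m_D)^{2/3}\sim g^{2/3}$. The same threshold appears in Refs.~\cite{Pisarski,LH}.

At $v=1$ the integral can be done by a dispersion relation, in the spirit of Ref.~\cite{AGZ}. The ratio $h(u)=(1-u^2)\Pi_L/\Pi_T$ is analytic and has no zeros for ${\rm Im}\,u>0$. It tends to $1$ at infinity and to $4i/(\pi u)$ at the origin. Its phase is $\theta_L+\theta_T$ for $0<u<1$ and zero for $u>1$. The function $f=\ln[hu/(u+i)]$ therefore obeys $f(0)=\frac2\pi\int_0^\infty(du/u)\,{\rm Im}f$, which reads
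\begin{equation}
\ln\frac4\pi=\frac2\pi\int_0^1\frac{du}u\Big(\theta_L+\theta_T-\frac\pi2\Big)\,.
\end{equation}
It follows that $c(1)=0$. This agrees with the Euclidean description of a lightlike line~\cite{CH}, which gives
\begin{equation}
\lambda=\frac{g^2N_cT}2\int_{k_\perp>\mu}\frac{d^2k_\perp}{(2\pi)^2}\Big[\frac1{k_\perp^2}-\frac1{k_\perp^2+m_D^2}\Big]=a\ln\frac{m_D}\mu\,.
\end{equation}

\section{Estimation of the diffusion coefficient}\label{results}

We write the integral in Eq.~\eqref{fact} as
\begin{equation}
\int_0^\infty dz\,e^{-\lambda z}\,\mathcal C(z;\mu)=\alpha_sC_FT\,e(\lambda,\mu)\,.
\end{equation}
At tree level,
\begin{equation}
\mathcal C=g^2C_FT\!\int\!\frac{d^3k}{(2\pi)^3}\Big(1-\frac{k_y^2}{k^2}\Big)e^{ik_zz}=-\frac{\alpha_sC_FT}{z^3}\,.\label{tree}
\end{equation}
The term $\frac12\lambda^2z^2$ of the exponential then produces a logarithm, $e\simeq\frac12\lambda^2\ln(\lambda/\mu)$. Higher loops form a series in $a/\lambda$. By Eq.~\eqref{lambda} this parameter is of order $1/\ln(1/g)$ when $\mu\sim\lambda$. At weak coupling the quark therefore loses its color before it has travelled a magnetic correlation length.

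The function $e$ also occurs in another problem. If $z$ is regarded as Euclidean time, $B_y$ is an electric field of $(2+1)$-dimensional Yang-Mills theory. The ultrasoft part of the static energy of two sources at distance $r$ in that theory, Eq.~(12) of Ref.~\cite{PS}, equals $\alpha_sC_FT\,r^2e(\lambda,\mu)$, with $\lambda$ replaced by the octet-singlet splitting. We quote Eqs.~(45), (51), (52) and (59) of that paper, without fermions and converted from MS to $\MSb$. With $\ell=\ln(\lambda/\mu)$ they read
\begin{align}
e&=\frac{\lambda^2}4(1+2\ell)-\frac{a\lambda}2(\ell^2+6)\nn\\
&\quad+a^2\Big[\frac{\ell^3}6+\frac{\ell^2}2+(b+3)\ell+c_2\Big]+O\Big(\frac{a^3}\lambda\Big)\,,\label{e}
\end{align}
and
\begin{align}
(\mu\,\partial_\mu-a\,\partial_\lambda)\,e&=-\Big(\frac{\lambda^2}2+a\lambda+b\,a^2\Big)\,,\nn\\
b&=\frac{13\pi^2}{384}-\frac{23}4\,.\label{RG}
\end{align}
Here $c_2$ is a three-loop constant not computed in Ref.~\cite{PS}. Equation~\eqref{RG} is exact, because the theory is super-renormalizable. Its left side is the total $\mu$ derivative in our problem too, since Eq.~\eqref{lambda} gives $\mu\,d\lambda/d\mu=-a$. The logarithm in the first term of Eq.~\eqref{e} agrees with the one found from Eq.~\eqref{tree}.

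Let $x=\lambda(\mu)/a$. By Eq.~\eqref{RG}, the combination
\begin{equation}
\Phi=\frac{2e}{a^2}-\frac{x^3}3-x^2-2bx\label{Phidef}
\end{equation}
is independent of $\mu$. We choose $\mu=m_D$ in Eq.~\eqref{fact}. The contact term then contains no logarithm of $m_D/a$, and $x=c(v)$. Moving the polynomial in Eq.~\eqref{Phidef} into the contact term, we obtain
\begin{equation}
\kappa_T=\kappa_T^{\rm sd}+\alpha_s^3C_FN_c^2T^3\,v\,\Phi+O(g^7)\,.\label{main}
\end{equation}
At fixed $m_D$, the short-distance part $\kappa_T^{\rm sd}$ is an expansion in integer powers of $a/m_D$. All the non-analytic dependence on $a$ is in $\Phi$.

Being independent of $\mu$, $\Phi$ can be evaluated at the scale where $\ell=0$, as was done for the static energy in Ref.~\cite{PS}. There $\mu=\lambda=aL$, and Eq.~\eqref{lambda} fixes $L$ through
\begin{equation}
L\,e^{L}=\frac{m_D}{a}\,e^{c(v)}\,.\label{L}
\end{equation}
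Thus $\Phi$ depends on $g$, $N_f$ and $v$ only through $L$, and this holds without any expansion in $1/L$. For large $L$, Eq.~\eqref{e} gives $e/a^2=L^2/4-3L+c_2+\dots$ at this scale.

Non-perturbative physics first enters through the operator product expansion of $\mathcal C(z)$ at $z\sim1/\lambda\ll1/a$. The lowest gauge invariant operator is $B^2=B_i^aB_i^a$. By isotropy it contributes $g^2C_F\langle B^2\rangle/(3d_A)$ to $\mathcal C$, and therefore
\begin{equation}
\delta\kappa_T=\frac{2g^2C_F\,v}{3d_A\lambda}\,\langle B^2\rangle\label{cond}
\end{equation}
to the diffusion coefficient. In our normalization, Eq.~(4) of Ref.~\cite{DiRenzo} reads
\begin{align}
\langle B^2\rangle&=\frac{3d_ATa^3}{2\pi}\Big[b_G\Big(\ln\frac\mu{8\pi a}-\frac13\Big)+B_G\Big]\,,\nn\\
b_G&=\frac{43}{12}-\frac{157\pi^2}{768}\,.
\end{align}
The constant $B_G$ is the one that determines the non-perturbative $g^6$ term of the pressure. For $N_c=3$ it has been found to be $B_G=-0.2\pm0.4\pm0.4$~\cite{Hietanen,DiRenzo}. Setting $\mu=\lambda=aL$ and collecting the terms, we arrive at
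\begin{align}
\Phi(L)&=-\frac{L^3}3-\frac{L^2}2+\Big(\frac{11}2-\frac{13\pi^2}{192}\Big)L+2c_2\nn\\
&\quad+\frac4L\big(b_G\ln L+B_G+c_3\big)+O\Big(\frac{\ln L}{L^2}\Big)\,.\label{Phi}
\end{align}
Like $c_2$, the number $c_3$ is perturbative. It arises at four loops and has not been computed.

Equations~\eqref{main}, \eqref{L} and \eqref{Phi} contain every positive power of $\ln(m_D/a)$ at order $g^6$. Since $L\simeq\ln(1/g)$, the leading term is
\begin{equation}
-\tfrac13\,\alpha_s^3C_FN_c^2T^3\,v\,\ln^3(1/g)\,.\label{LL}
\end{equation}
The part that is inaccessible to perturbation theory is $4\alpha_s^3C_FN_c^2T^3vB_G/L$. It is smaller by one logarithm than the $O(g^6)$ expected in Ref.~\cite{CHM}.

The short-distance part contains logarithms of the other ratio, $T/m_D$. In the classical theory only one- and two-loop subgraphs are superficially divergent~\cite{Aarts}. This suggests that these logarithms appear at most squared, in which case Eq.~\eqref{LL} dominates the entire order $g^6$. We have not established that bound, and none of our formulas depends on it.

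Let us now turn to $D_s$. The kicks from a frozen magnetic field are small and conserve $p=|\bm p|$. They add to the collision operator $\mathcal L$ of the heavy quark a pure diffusion in angle,
\begin{equation}
\delta\mathcal L=\frac{\kappa_T^{\rm mag}}{2p^2}\,\nabla_\Omega^2\,,\qquad\kappa_T^{\rm mag}=\alpha_s^3C_FN_c^2T^3v\,\Phi(L)\,.
\end{equation}
The operator $\mathcal L$ is self-adjoint with respect to the thermal average $\langle\dots\rangle$, and $D_s=-\frac13\langle v_i\mathcal L^{-1}v_i\rangle$. Write the LO solution as $-\mathcal L^{-1}v_i=\chi(p)\,\hat p_i$. First order perturbation theory and $\nabla_\Omega^2\hat p_i=-2\hat p_i$ then give
\begin{equation}
\delta D_s=-\frac13\Big\langle\frac{\chi^2}{p^2}\,\kappa_T^{\rm mag}\Big\rangle\,.\label{dD}
\end{equation}
The average converges at small velocity, because $v\Phi$ grows no faster than $v^{-2}$. The range $v\lesssim g^{2/3}$, where Eq.~\eqref{fact} does not apply, has thermal weight $O(g^2)$ at fixed $T/M$. There the corrections to the LO rates vanish faster than $g^4$~\cite{CHM,LH}, so this range does not contribute at order $g^6$.

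To leading order in $T/M$, the drag coefficient is $\kappa/(2MT)$ and $\chi=2Tp/\kappa$. Equation~\eqref{dD} becomes
\begin{equation}
\delta\Big(\frac{2T^2}{D_s}\Big)=\frac23\,\alpha_s^3C_FN_c^2T^3\,\big\langle v\,\Phi(L)\big\rangle\,.\label{Ds}
\end{equation}
With $l=\ln(m_D/a)$, Eq.~\eqref{L} gives $L=l-\ln l+c(v)+O(\ln l/l)$, so that
\begin{align}
\langle v\Phi\rangle&=-\frac{\langle v\rangle}3\,l^3-\Big[\langle v\,c(v)\rangle+\langle v\rangle\Big(\frac12-\ln l\Big)\Big]l^2\nn\\
&\quad+O(l\ln^2l)\,.\label{avg}
\end{align}
Here $\langle v\rangle=\sqrt{8T/(\pi M)}$, while $\langle v\,c\rangle\to\frac12$ for $T/M\to0$ by Eq.~\eqref{csmall}. At weak coupling the magnetic scale thus increases $D_s$. The double logarithm contributes $-\frac13\alpha_s^3C_FN_c^2T^3l^2$ to $2T^2/D_s$, with no suppression by the mass. This term cannot be carried over to a strictly static quark, since its derivation assumes $T/M\gg g^{4/3}$.

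We can now see where the Gribov parameter belongs. Suppose first that it is inserted in the Coulomb exchange, as in Ref.~\cite{Madni}, but that Debye screening is retained. The soft part of the static coefficient is then
\begin{equation}
\kappa=\frac{g^2C_FTm_D^2}{6\pi}\int\frac{q^3\,dq}{(q^2+m_D^2+\gamma_G^4/q^2)^2}\,.
\end{equation}
Dropping $m_D^2$ from the denominator reproduces the small-$q$ integrand of Ref.~\cite{Madni}. It gives $\ln(T/\gamma_G)\simeq2\ln(1/g)$, twice the leading logarithm of QCD. Keeping $m_D^2$ and expanding in $\gamma_G^4$ gives instead
\begin{equation}
\delta\kappa=-\frac{g^2C_FT\gamma_G^4}{12\pi m_D^2}=O(g^8)\,.
\end{equation}
At weak coupling, the $g^4$ effect of Ref.~\cite{Madni} is therefore due to the omission of the Debye mass.

According to Eq.~\eqref{fact}, a model of the magnetic sector should be used for $\mathcal C(z)$. The Gribov propagator is $k^2/(k^4+\gamma_G^4)={\rm Re}\,(k^2+\zeta^2)^{-1}$ with $\zeta=e^{i\pi/4}\gamma_G$. Acting with $-(\partial_x^2+\partial_z^2)$ on $e^{-\zeta r}/(4\pi r)$, we find at lowest order
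\begin{equation}
\mathcal C_{\rm GZ}(z)=-\frac{\alpha_sC_FT}{z^3}\,{\rm Re}\big[(1+\zeta z+\zeta^2z^2)\,e^{-\zeta z}\big]\,.
\end{equation}
Since ${\rm Re}\,\zeta^2=0$, the change in $\kappa_T$ relative to Eq.~\eqref{tree} is $2\alpha_sC_FTv\,{\rm Re}\,I$, where
\begin{equation}
I=\int_0^\infty\!\frac{dz}{z^3}\,e^{-\lambda z}\Big[1+\frac{\zeta^2z^2}2-(1+\zeta z+\zeta^2z^2)e^{-\zeta z}\Big]\,.
\end{equation}
This integral vanishes at $\zeta=0$ and satisfies $\partial_\zeta I=\zeta\ln(1+\zeta/\lambda)+\zeta^2/(\lambda+\zeta)$. Integrating, we obtain
\begin{equation}
\delta\kappa_T^{\rm GZ}=\alpha_sC_FTv\,{\rm Re}\Big[(\lambda^2+\zeta^2)\ln\Big(1+\frac\zeta\lambda\Big)-\lambda\zeta\Big]\,.\label{GZ}
\end{equation}
For $\lambda\gg\gamma_G$ the real part tends to $-2\sqrt2\,\gamma_G^3/(3\lambda)$. This agrees with Eq.~\eqref{cond} evaluated with the GZ condensate $\langle B^2\rangle=-d_AT\gamma_G^3/(2\sqrt2\,\pi)$. The asymptotic solution of the gap equation, $\gamma_G=3a/(4\sqrt2)$~\cite{Zwanziger,Madni}, then shifts $\Phi$ by $-9/(64L)$. Used in this way, the GZ prescription reproduces the order $g^6/L$ of the non-perturbative term. Its coefficient remains a model estimate, and at this order it lacks the term $b_G\ln L$ of Eq.~\eqref{Phi}.

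\section{Summary and outlook}\label{summary}

We have determined how the magnetic scale enters the diffusion of a moving heavy quark in weakly coupled QCD. Through order $g^6$ it affects only the transverse coefficient, by way of the gauge invariant formula \eqref{fact}. The velocity enters through an overall factor and through the color relaxation rate \eqref{lambda}, so that one function $\Phi(L)$ describes all velocities and flavor numbers. Its expansion \eqref{Phi} gives the cubic, quadratic and linear infrared logarithms, and shows that the first non-perturbative input is the constant $B_G$ of the pressure. Equations~\eqref{Ds} and \eqref{avg} give the corresponding terms in $D_s$. Equation~\eqref{GZ} is the GZ estimate consistent with this factorization.

These results do not amount to a complete $g^6$ prediction. That would also need the short-distance terms at finite velocity and the constant $c_2$, and we have not treated the strictly static quark. Moreover, the expansion in $1/L$ is not reliable at the couplings reached in heavy ion collisions, so we make no comparison with lattice values of $D_s$. The factorization itself is an expansion in $a/m_D$ and does not need large $L$. The function $\Phi$ can therefore be obtained for moderate $L$ from a simulation of the correlator \eqref{C} in three dimensions, where closely related correlators have already been measured~\cite{LP,GMSS}. This would fix the magnetic contribution at order $g^6$ without a model propagator or a real-time analytic continuation.

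\end{document}
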